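\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calR}{\mathcal R}
\let\bdy\partial

\title{Signed Heights of Random Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an area law for the height of a random open curve: a Gaussian chain of $n$ steps, confined at constant density, projects to a knotoid whose two signed heights are $n^{2/3+o(1)}$. Without confinement, both signed heights are at least of order $(\log n)^2$, and the probability of being knot-type decays polynomially. The degree of the index polynomial is then only $O(\log n)$.
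\end{abstract}

\maketitle

\section{Introduction}

Turaev's knotoids \cite{Tur12} measure the entanglement of an open curve without closing it, and for this reason they are used to study proteins and other polymers (\cite{GDBS17}, \cite{BLAP26}). The height of a knotoid records how much of that entanglement separates the two ends. We ask how large it is for a typical long chain.

\subsection{Heights and Random Chains}

A generic polygonal arc $\Gamma\subset\R^3$ projects vertically to a diagram in $\R^2\subset S^2$. Its class under isotopy and Reidemeister moves avoiding the endpoints is a \emph{knotoid} $k$. Join the tail of a diagram to its head by a generic embedded path, called a \emph{shortcut}. Minimizing the number of intersections with the diagram, over all diagrams and shortcuts, gives the \emph{height} $h(k)$. Minimizing only the number of positive, or of negative, intersections gives Linov's \emph{signed heights} $h_\pm(k)$ \cite{Lin20}. A knotoid is \emph{knot-type} if its height is zero, and \emph{proper} otherwise.

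\begin{defn}
Let $\Gamma$ be the polygonal arc with vertices $W_0,W_1,\ldots,W_n$, and let $k_n$ be its knotoid. If $W$ is standard Brownian motion in $\R^3$ started at the origin, then $\Gamma$ is the \emph{free chain}. If $W$ is reflected Brownian motion in the cube $[0,R]^3$, started at a uniform point, then $\Gamma$ is the \emph{confined chain}.
\end{defn}

The free chain is the Gaussian random walk. When $R$ is of order $n^{1/3}$, the confined chain has constant density, as a globular polymer does.

\subsection{Main Results}

The height of a globule is, up to logarithms, the area of its cross-section.

\begin{thm}\label{thm:area}
Fix $\lambda>0$ and let $R=\lambda n^{1/3}$. There is a constant $C$ such that the confined chain satisfies $\E\,h(k_n)\le Cn^{2/3}$ and, with probability tending to $1$,
$$\min\{h_+(k_n),h_-(k_n)\}\ \ge\ \frac{n^{2/3}}{(\log n)^C}.$$
In particular, $\log h_\pm(k_n)/\log n\to 2/3$ in probability.
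\end{thm}

The upper bound comes from the straight shortcut in the original projection. Thus no sequence of Reidemeister moves improves on that shortcut by more than a power of $\log n$. The lower bound is a case of the next result.

\begin{thm}\label{thm:confined}
Fix $\lambda>0$ and $1/3\le\alpha<1/2$, and let $R=\lambda n^\alpha$. There is a constant $C$ such that, with probability tending to $1$, both signed heights of the confined chain are at least $n^{2-4\alpha}/(\log n)^C$.
\end{thm}

The signed heights diverge even without confinement.

\begin{thm}\label{thm:free}
There are constants $c,C>0$ such that, for the free chain, all $n\ge2$, and all $t\ge\log n$,
$$\Prob\bigl(\min\{h_+(k_n),h_-(k_n)\}\le t\bigr)\le C\exp\bigl(-c(\log n)^2/t\bigr).$$
\end{thm}

So both signed heights exceed $\varepsilon(\log n)^2$, except with probability $Ce^{-c/\varepsilon}$.

\begin{cor}\label{cor:proper}
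For the free chain, $c/n\le\Prob(k_n\text{ is knot-type})\le Cn^{-c}$.
\end{cor}

By rotational invariance, the same bounds hold for the expected proportion of directions in which the free chain projects to a knot-type knotoid.

The degrees $\deg^\pm(F_k)$ of the index polynomial of \cite{KIL18} are lower bounds for $h_\pm(k)$ (\cite{Lin20}). Theorem \ref{thm:free} and the following estimate show that they are typically far from sharp.

\begin{prop}\label{prop:index}
For the free chain and $n\ge2$, $\E\deg^\pm(F_{k_n})\le C\log n$.
\end{prop}

\begin{rem}
We do not determine the order of the height for the free chain; our upper bound there is only $O(\sqrt n)$. We also do not remove the logarithms from Theorem \ref{thm:area}, and our chains have no excluded volume.
\end{rem}

\subsection{Earlier Work}

The Frisch--Wasserman--Delbr\"uck conjecture says that long random polygons are knotted. It was proved for lattice models in \cite{SW88} and \cite{Pip89}, and for Gaussian polygons in \cite{DPS94}; see \cite{EZ17} for a survey. Chapman \cite{Cha18} studied slipknots in random open diagrams. Open random chains have been studied numerically through virtual closures in \cite{ATD19} and through knotoids in \cite{BLAP26}. We know of no earlier proof that the height of a random chain diverges.

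The classical proofs find small knotted pieces of the curve. Tying a local knot does not change the height, so these pieces do not help here. We keep the idea of planting a small pattern, but plant it where two distant parts of the chain meet. Our pattern is a nonsplit tangle in the sense of Lickorish \cite{Lic81}, and we use many copies to assemble large cycles around an endpoint. The meetings are found by the usual second moment estimates for random walks (see \cite{Law91}). The scales $\log n$ and $(\log n)^2$ are familiar from the winding theorems of Spitzer \cite{Spi58} and B\'elisle \cite{Bel89}.

\subsection{Organization}

Section \ref{sec:locks} contains the topology, which is a lower bound for signed heights in terms of disjoint cycles. Section \ref{sec:resample} turns near-collisions of a random chain into nonsplit tangles. Theorems \ref{thm:area} and \ref{thm:confined} are proved in Section \ref{sec:confined}, and the results on the free chain in Section \ref{sec:free}.

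\section{Locks and Spanning Disks}\label{sec:locks}

\subsection{Background on Theta-Curves}

Let $\pi:\R^3\to\R^2$ be the vertical projection. The \emph{rails} of $\Gamma$ are the vertical lines through its endpoints (compare \cite{GK17}). Joining them by horizontal segments far above and far below $\Gamma$ gives the boundary $O$ of a rectangle. Then $\Gamma\cup O\subset S^3$ is the simple theta-curve that \cite{Tur12} associates to $k$. A \emph{spanning disk} is an embedded disk with boundary $O$ that is transverse to $\Gamma$. Only its interior intersections with $\Gamma$ are counted.

\begin{thm}[Turaev \cite{Tur12}, Linov \cite{Lin20}]\label{thm:linov}
The minimal number of intersections of a spanning disk with $\Gamma$ is $h(k)$. The minimal numbers of positive and of negative intersections are $h_+(k)$ and $h_-(k)$. Moreover, $h(k)=h_+(k)+h_-(k)$.
\end{thm}

Consequently, any disk that realizes the height realizes both signed heights.

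\subsection{Avoiding Locks}

\begin{defn}
A \emph{lock} is a ball $B$ that meets $\Gamma$ in two properly embedded arcs, such that no properly embedded disk in $B$ separates the two arcs.
\end{defn}

Every prime tangle of \cite{Lic81} has this property. A rational tangle, such as a clasp, does not.

\begin{lem}\label{lem:avoid}
Suppose $B_1,\ldots,B_s$ are locks, disjoint from each other and from $O$. Then some spanning disk realizing $h(k)$ misses every $B_i$.
\end{lem}

\begin{proof}
Among the spanning disks that realize the height and are transverse to the spheres $\bdy B_i$, choose $D$ to meet the spheres in as few circles as possible. For such a circle $\gamma$, let $D_\gamma\subset D$ be the disk it bounds. Write $|S|$ for the number of intersections of a surface $S$ with $\Gamma$.

Suppose $\gamma$ bounds a disk $E\subset\bdy B_i$ whose interior misses $D$. Then $|D_\gamma|<|E|$, since otherwise we could replace $D_\gamma$ by $E$ and push it off the sphere. Also $|D_\gamma|+|E|$ is even, because $D_\gamma\cup E$ is a closed surface missing $O$, and $\Gamma$ can be closed up along $O$. Hence
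$$|E|\ge|D_\gamma|+2.$$
A sphere that meets $D$ contains at least two such disks $E$, and only four points of $\Gamma$. It therefore contains exactly two, each with $|E|=2$ and $|D_\gamma|=0$. All its circles are then parallel, and each separates two points of $\Gamma$ from the other two.

Call $\gamma$ \emph{empty} if $|D_\gamma|=0$ and the interior of $D_\gamma$ misses all the spheres. If there are any circles, we obtain an empty one by passing to an innermost circle in a disk with $|D_\gamma|=0$. Say it lies on $\bdy B_i$. Since $B_i$ is a lock, the disk bounded by any empty circle on $\bdy B_i$ lies outside $B_i$. A circle of $D\cap\bdy B_i$ that is outermost in $D$ is therefore not empty.

So there are adjacent circles $\gamma$ and $\gamma'$ on $\bdy B_i$, with $\gamma$ empty and $\gamma'$ not. The annulus between them misses $\Gamma$. Take a parallel copy of $D_\gamma$ with boundary inside this annulus, and extend it along the annulus to $\gamma'$. Replace $D_{\gamma'}$ by this disk, pushed slightly outside $B_i$. We obtain an embedded spanning disk with no new circles and no new intersections with $\Gamma$. As $\gamma'$ was not empty, we have lost one or the other, a contradiction.

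Thus $D$ misses the spheres. Its boundary lies outside the locks, so it misses the locks.
\end{proof}

\subsection{Circuits}

Fix locks as in Lemma \ref{lem:avoid}. A \emph{circuit} is a cyclic sequence of subarcs of $\Gamma$, oriented as in $\Gamma$, such that each one ends in the lock where the next begins. Joining the subarcs inside the locks gives a loop. The \emph{index} of the circuit is the algebraic intersection number of this loop with any spanning disk. Up to a fixed sign, it is the difference between the winding numbers of the loop about the two rails.

\begin{prop}\label{prop:circuits}
Suppose there are $s$ circuits of index $+1$ (resp.\ $-1$), no two of which share a point of $\Gamma$. Then $h_+(k)\ge s$ (resp.\ $h_-(k)\ge s$).
\end{prop}

\begin{proof}
Take the disk from Lemma \ref{lem:avoid}. It misses the joining paths, so each circuit contains an intersection of $\Gamma$ with the disk having the required sign. By Theorem \ref{thm:linov}, there are exactly $h_\pm(k)$ intersections of that sign.
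\end{proof}

\section{Producing Locks}\label{sec:resample}

This section applies to both chains. From now on $n$ is large and $L=\log n$. The letters $c$ and $C$ denote positive constants that may change from line to line. An event is \emph{overwhelming} if it fails with probability at most $Ce^{-cL^2}$. Such bounds survive a union bound over polynomially many events.

In the confined case we take $R=\lambda n^\alpha$ as in Theorem \ref{thm:confined}. Reflected Brownian motion is the image of free Brownian motion under a $1$-Lipschitz folding map. By the method of images, its transition density $p_t$ is at least the free one, and
\begin{equation}\label{eq:heat}
p_t\le C(t^{-3/2}+R^{-3}),\qquad\quad p_t\ge cR^{-3}\ \text{ for } t\ge R^2.
\end{equation}

\subsection{A Model Lock}

Fix a polygonal nonsplit two-string tangle in the unit ball. Arrange that its strings leave the ball along radial edges ending on the sphere of radius $2$. Any point of norm at least $2$ can be joined to any point on that sphere by a radial edge and at most three chords, all at distance at least $\sqrt3$ from the origin. We may also repeat vertices on that sphere.

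It follows that there are an integer $m$ and an $\varepsilon>0$ with the following property. Given points $x,x',y,y'$ of norm at least $2$, there are polygonal paths from $x$ to $x'$ and from $y$ to $y'$ such that
\begin{enumerate}[(a)]
\item each has $m$ edges, and its interior vertices have norm at most $2$;
\item after any displacement of the interior vertices by at most $\varepsilon$, each meets the unit ball in one arc, and these two arcs form a nonsplit tangle.
\end{enumerate}
We fix $m$ and $\varepsilon$ for the rest of the paper.

\subsection{The Skeleton}

The $i$th \emph{window} is the time interval $[im,(i+1)m]$. We also use this word for the corresponding part of $\Gamma$. The \emph{skeleton} is the sequence $Y_i=W_{im}$. Window $i$ is \emph{short} if $|Y_{i+1}-Y_i|\le1$. Given the past, a window is short with probability at least $c$.

Let $\calR$ be the event that the following hold for the windows meeting $[0,n]$.
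\begin{enumerate}
\item[(R1)] During window $i$, the path $W$ stays within distance $L$ of $Y_i$.
\item[(R2)] Among any $\lfloor L^2\rfloor$ consecutive windows, one is short.
\item[(R3)] Each ball of radius $5L$ contains $Y_i$ for at most $L^5$ values of $i$.
\end{enumerate}

\begin{lem}\label{lem:regular}
The event $\calR$ is overwhelming.
\end{lem}

\begin{proof}
Gaussian tails give (R1), and the Markov property gives (R2). From any starting point, the expected number of the next $n$ skeleton points in a given ball of radius $10L$ is at most $CL^3$. In the confined case this follows from \eqref{eq:heat} and $n\le CR^3$. Markov's inequality, iterated using the strong Markov property, bounds the probability of more than $L^5$ visits by $e^{-cL^2}$. Apply this from each time $im$ to the ball centered at $Y_i$. Considering the first skeleton point in a ball of radius $5L$ then gives (R3).
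\end{proof}

\subsection{Contacts}

A \emph{contact} is a pair $i<j$ of short windows contained in $[0,n]$, with $|Y_i-Y_j|\le1$. Its \emph{site} is $Y_i$. In the confined case, we require the site to be at distance at least $2$ from the boundary of the cube.

Put $\delta=L^{-3}$. A contact is \emph{locked} if there is a point $z$ within $1/2$ of its site such that $B(z,\delta)$ is a lock, with one arc in each of the two windows, and no other window meets $B(z,3\delta)$. We choose one such lock for each locked contact. The last condition ensures that the locks of distinct contacts are disjoint.

Put $N=\lceil L^{36m+2}\rceil$. A \emph{list} consists of $N$ pairs of contacts, whose $2N$ sites are more than $4L$ apart from each other. It \emph{succeeds} if both contacts in one of its pairs are locked.

\begin{prop}\label{prop:lists}
Suppose that, on some event determined by the skeleton, a list is chosen as a function of the skeleton. The probability that $\calR$ holds and the list is defined but does not succeed is at most $e^{-L^2}$.
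\end{prop}

\begin{proof}
Condition on the skeleton, and on $W$ in all windows not appearing in the list. The $4N$ remaining windows are then independent bridges. We may assume that the conditioned data do not already violate $\calR$.

Fix a contact in the list, and let $U$ be the unit ball about its site. By (R1) and (R3), at most $mL^5$ edges of the conditioned windows meet $U$. Their $3\delta$-neighborhoods cover a volume of at most $CL^5\delta^2=o(1)$ in $U$. So we can choose a point $z$ within $1/2$ of the site whose distance is more than $3\delta$ from every conditioned edge, and from the endpoints of the two windows of the contact.

Scale the model lock by $\delta$, center it at $z$, and join it to those four endpoints. Let $A$ be the event that each of the $2(m-1)$ interior vertices of the two windows is within $\varepsilon\delta$ of its model position. All the positions involved are within a bounded distance of each other. The conditional density of the interior vertices of a window is a product of values of $p_1$ divided by a value of $p_m$, so it is bounded below there. Hence $A$ has conditional probability at least
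$$c\,\delta^{6(m-1)}\ge L^{-18m}.$$

The events $A$ for different contacts are conditionally independent. On $\calR$, the windows belonging to the other contacts of the list miss $U$, because the sites are more than $4L$ apart. So on $\calR\cap A$ the contact is locked. The probability in the statement is therefore at most $(1-L^{-36m})^N\le e^{-L^2}$.
\end{proof}

\section{Confined Chains}\label{sec:confined}

We will show that the confined chain contains circuits following all the cycles of a coarse lattice. Fix $0<\eta<1/10$; constants may depend on $\eta$ unless we say otherwise. Set
$$\ell=L^{11}N^2n^{3\alpha-1}.$$
Since $\alpha<1/2$, we have $\ell=o(R)$. Let $G$ be the nearest-neighbor graph on those points of $\ell\Z^3$ that lie in the cube at distance at least $\eta R$ from its boundary.

\subsection{Hitting a Row of Points}

A \emph{row} is a sequence of points $y_1,\ldots,y_M$, with $M\ge2$, such that $|y_a-y_b|\ge|a-b|$ for all $a$ and $b$.

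\begin{lem}\label{lem:hit}
Let $r$ be large, let $W$ be free Brownian motion started at $x$, and let $y_1,\ldots,y_M$ be a row in $B(x,r)$. With probability at least $cM/(r\log M)$, some skeleton point comes within distance $1$ of the row by time $2r^2$ and before $W$ leaves $B(x,2r)$.
\end{lem}

\begin{proof}
Let $Z$ count the pairs $(i,a)$ with $r^2\le im\le2r^2$, $|Y_i-y_a|\le1$, and $W[0,im]\subset B(x,2r)$. A Brownian bridge of duration between $r^2$ and $2r^2$, from $x$ to a point of $B(x,r+1)$, stays in $B(x,2r)$ with probability at least $c$. Thus $\E Z\ge cM/r$.

The skeleton visits a unit ball at distance $d$ at most $C/(1+d)$ times on average. Applying the Markov property at the earlier of two visits gives
$$\E Z^2\le C\,\E Z\,\max_a\sum_b\frac1{1+|a-b|}\le C\,\E Z\log M.$$
The lemma follows from $\Prob(Z>0)\ge(\E Z)^2/\E Z^2$.
\end{proof}

\begin{lem}\label{lem:far}
Suppose a row of $M$ points lies within $2\ell$ of a vertex $z$ of $G$. From any starting point, the confined skeleton comes within distance $1$ of the row by time $2R^2$ with probability at least $cM/(RL)$.
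\end{lem}

\begin{proof}
By \eqref{eq:heat}, the first skeleton point after time $R^2$ is within $\eta R/8$ of $z$ with probability at least $c$. From there apply Lemma \ref{lem:hit} with $r=\eta R/4$. The ball of radius $2r$ lies inside the cube, so no reflection occurs.
\end{proof}

In each half of $[0,n]$, choose at least $cn^{1-2\alpha}$ disjoint \emph{periods}. Each is a union of consecutive windows and has length at least $4R^2$.

\subsection{Tracks and Connectors}

A \emph{track} for an oriented edge $e$ of $G$, from $z$ to $z'$, is a stretch of the skeleton in the first half of time. It is required to start within $\ell/100$ of $z$, end within $\ell/100$ of $z'$, and stay within $\ell/20$ of the segment $zz'$.

\begin{lem}\label{lem:tracks}
With overwhelming probability, every oriented edge of $G$ has a track.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:far} to a straight row of $\lfloor\ell/200\rfloor$ points at unit spacing, beginning at $z$. After reaching it, $W$ follows the segment as required, in time about $\ell^2$, with probability at least $c$. So, given the past, each period contains a track with probability at least $c\ell/(RL)$. The probability that none does is at most
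$$\exp\bigl(-cn^{1-3\alpha}\ell/L\bigr)\le e^{-L^2}.\qedhere$$
\end{proof}

Choose a track for each oriented edge, as a function of the first half of the skeleton. We now mark some of its windows. Let $u$ be the coordinate along $e$, with $u(z)=0$ and $u(z')=\ell$. For each multiple $v$ of $5L^3$ in $[\ell/5,4\ell/5]$, go to the first point of the track with $u\ge v$, and mark the first short window from that point on.

By (R1) and (R2), the starting point of this window satisfies $|u-v|\le2L^3$, and the window occurs before the track reaches the next level. So the marked windows occur in the order of their levels. Their starting points form a row, and are more than $4L$ apart. Call a mark \emph{early} if $v\le2\ell/5$, and \emph{late} if $v\ge3\ell/5$. From the early marks, and also from the late ones, choose $N$ disjoint groups of size
$$M=\lfloor\ell/(50L^3N)\rfloor.$$
This construction depends only on the first half of the skeleton, and it can be carried out with overwhelming probability.

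A \emph{turn} is a pair $(e,e')$ of oriented edges such that $e'$ starts at the vertex $z$ where $e$ ends, and $e'$ is not the reverse of $e$. For $1\le a\le N$, an \emph{$a$-connector} for this turn is a pair $j<j'$ of short windows in the second half of time such that
\begin{enumerate}[(a)]
\item $Y_j$ is within distance $1$ of a mark in the $a$th late group of $e$,
\item $Y_{j'}$ is within distance $1$ of a mark in the $a$th early group of $e'$, and
\item $Y_j,\ldots,Y_{j'}$ all lie within $8\ell$ of $z$.
\end{enumerate}
A connector forms one contact with each of the two tracks.

\begin{lem}\label{lem:connectors}
With overwhelming probability, every turn has a connector whose two contacts are both locked.
\end{lem}

\begin{proof}
Condition on the first half of the skeleton, and fix the turn and $a$. In each period of the second half, use Lemma \ref{lem:far} to reach the late group, and require the next window to be short. Then use Lemma \ref{lem:hit} with $r=3\ell$ to reach the early group, and again require the next window to be short. Given the past, this produces an $a$-connector with probability at least
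$$c\,\frac{M}{RL}\cdot\frac{M}{\ell L}\ \ge\ \frac{c\,\ell}{RL^8N^2}.$$
Multiplying by the number of periods gives at least $cL^3$. So, with overwhelming probability, every turn has an $a$-connector for every $a$.

Choose these connectors as functions of the skeleton. For a fixed turn they give $N$ pairs of contacts, whose sites are distinct marks. Marks on one track are more than $4L$ apart, and the marks for $e$ are at least $\ell/10$ from those for $e'$. So these pairs form a list. Apply Proposition \ref{prop:lists} to each turn, together with Lemma \ref{lem:regular}.
\end{proof}

\subsection{Counting Circuits}

\begin{proof}[Proof of Theorem \ref{thm:confined}]
Assume that $\calR$ and the conclusions of Lemmas \ref{lem:tracks} and \ref{lem:connectors} hold. Let $e_1,\ldots,e_s$ be an oriented simple cycle in $G$, and choose a connector with locked contacts at each turn. The track for $e_i$ then passes first through the lock of the incoming connector, and later through the lock of the outgoing one. Following $\Gamma$ alternately along tracks and connectors gives a circuit within distance $10\ell$ of the cycle.

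If the cycle is at distance more than $20\ell$ from the rails, then these locks miss $O$. In that case the circuit is homotopic to the cycle in the complement of the rails, since each track stays near its edge and each connector stays in a ball about its vertex.

By \eqref{eq:heat}, the conditional density of $W_n$ given $W_0$ is at most $CR^{-3}$. Hence, except with probability $C_0\eta$, the point $\pi(W_0)$ is at distance at least $3\eta R$ from both $\pi(W_n)$ and the boundary of $[0,R]^2$. Here $C_0$ does not depend on $\eta$.

On this event, let $z_0\in\ell\Z^2$ be a point nearest to $\pi(W_0)$. Consider the horizontal squares in $G$ centered over $z_0$ whose altitudes are multiples of $30\ell$, and whose half-sides are positive multiples of $30\ell$ not exceeding $\eta R$. There are at least $c(R/\ell)^2$ of them. They are at least $30\ell$ from each other and more than $20\ell$ from the rails. Each encircles the first rail and not the second.

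We may orient all the squares in either direction. Proposition \ref{prop:circuits} then gives
$$h_\pm(k_n)\ge c(R/\ell)^2\ge\frac{c\,n^{2-4\alpha}}{L^{22}N^4}.$$
For large $n$, one more power of $L$ absorbs the constant $c$. The resulting bound does not depend on $\eta$, and it fails with probability at most $C_0\eta+o(1)$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
The lower bound is Theorem \ref{thm:confined} with $\alpha=1/3$. For the upper bound, use the straight shortcut. It suffices to count the edges of $\Gamma$ that cross the vertical plane through $W_0$ and $W_n$.

For $R^2\le j\le n-R^2-1$, the joint density of $(W_0,W_j,W_{j+1},W_n)$ at $(w,x,y,w')$ is at most $CR^{-9}p_1(x,y)$, by \eqref{eq:heat}. A step starting at distance $d$ from a given plane crosses it with probability at most $Ce^{-cd^2}$. So the $j$th edge contributes at most $C/R$ to the expectation. There are at most $2R^2+2$ other edges. Therefore
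$$\E\,h(k_n)\le Cn/R+2R^2+2\le Cn^{2/3}.\qedhere$$
\end{proof}

\section{Free Chains}\label{sec:free}

\subsection{One Circuit at a Given Scale}

For the free chain, the first rail is the vertical axis. Write $\rho_t=|\pi(W_t)|$.

\begin{lem}\label{lem:trial}
Let $r$ be large, and fix a direction around the axis. Start $W$, at any time, from a point with $\rho=r$. With probability at least $c$, before $\rho$ leaves $(r/4,4r)$ there are at least $cr$ pairs $i<j$ of complete short windows such that $|Y_i-Y_j|\le1$ and $W[im,jm]$, closed by a segment, winds once around the axis in the given direction.
\end{lem}

\begin{proof}
Measure time from the start. Consider the windows $i$ beginning in $[r^2,2r^2]$ and the windows $j$ beginning in $[3r^2,4r^2]$. Let $Z$ be the number of these pairs that have the stated properties.

Fix $i$ and $j$. With probability at least $c$, the path stays within $r/4$ of its starting point until window $i$, and within distance $1$ of $Y_i$ during that window. Given this, $|Y_j-Y_i|\le1$ with probability at least $cr^{-3}$. By Brownian scaling, the intervening bridge goes once around the axis in the given direction, inside $\{r/2<\rho<2r\}$, with probability at least $c$. Finally, with probability at least $c$, the path stays within distance $1$ of $Y_j$ during window $j$. There are at least $cr^4$ pairs, so $\E Z\ge cr$.

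If both $(i,j)$ and $(i',j')$ are counted, then
$$|(Y_{j'}-Y_j)-(Y_{i'}-Y_i)|\le2.$$
This has probability at most $C(1+|i-i'|+|j-j'|)^{-3/2}$, and it does not involve the increments during $[2r^2,3r^2]$. Given all the other increments, $|Y_i-Y_j|\le1$ has probability at most $Cr^{-3}$. Hence
$$\E Z^2\le Cr^4\,r^{-3}\sum_{0\le a,b\le r^2}(1+a+b)^{-3/2}\le Cr^2.$$
The Paley--Zygmund inequality completes the proof.
\end{proof}

\subsection{Counting Scales}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By adjusting $C$, we may assume $n$ is large. Let $\sigma_0$ be the first time that $\rho=n^{1/4}$. Put $r_s=\rho_{\sigma_s}$, and let $\sigma_{s+1}$ be the first time after $\sigma_s$ that $\rho$ equals $r_s/4$ or $4r_s$. Since $\log|x|$ is harmonic in the punctured plane, $\log_4r_s$ is a simple random walk. Let $T$ be the first $s$ with $r_s\notin[n^{1/8},n^{3/8}]$. The maximal form of Hoeffding's inequality gives, for every positive integer $J$,
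\begin{equation}\label{eq:exit}
\Prob(T<J)\le2e^{-cL^2/J}.
\end{equation}

Fix a direction around the axis. Call $s$ \emph{good} if $s\ge T$, or if the event of Lemma \ref{lem:trial} occurs during $[\sigma_s,\sigma_{s+1}]$. Given the path up to $\sigma_s$, this has probability at least some $c_1>0$. So at least $c_1J/2$ of the indices $0,\ldots,J-1$ are good, except with probability $e^{-cJ}$.

The times $\sigma_s$ are not functions of the skeleton, so we prepare a list for every possible interval. For integers $0\le a<b\le n/m$, consider the contacts $(i,j)$ with $a\le i<j\le b$ for which the closed polygon $Y_i,\ldots,Y_j,Y_i$ winds once around the axis in the chosen direction. If a list can be formed from them, choose one. By Lemma \ref{lem:regular} and Proposition \ref{prop:lists}, with overwhelming probability $\calR$ holds and all of these lists succeed.

Assume this, and assume also that $\rho_n>5n^{3/8}$. The latter fails with probability at most $Cn^{-1/4}$. It implies $\sigma_T<n$, because $\rho\le4n^{3/8}$ until time $\sigma_T$.

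Let $s<T$ be good, and let $a,\ldots,b$ be the windows contained in $[\sigma_s,\sigma_{s+1}]$. During this interval $W$ stays at distance at least $n^{1/8}/4$ from the axis. By (R1), the loop at a contact has the same winding number whether it is measured along $W$, along the skeleton, or along $\Gamma$. We thus have at least $cn^{1/8}$ contacts of the kind just considered. By (R3), at most $L^{10}$ of them have sites within $4L$ of any given point. So we can greedily choose $2N$ of them to form a list.

The list chosen for $(a,b)$ therefore exists and succeeds. One of its locked contacts gives a circuit, consisting of a single subarc of $\Gamma$ traversed during $[\sigma_s,\sigma_{s+1}]$. This circuit winds once around the first rail. It lies in $\{\rho<5n^{3/8}\}$, so it does not wind around the second, and its lock misses $O$.

Different values of $s$ give disjoint circuits. Apply Proposition \ref{prop:circuits} for each of the two directions, and use \eqref{eq:exit}:
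$$\Prob\bigl(\min\{h_+(k_n),h_-(k_n)\}<c_1J/2\bigr)\le2e^{-cL^2/J}+2e^{-cJ}+Cn^{-1/4}.$$
Take $J=\lfloor2t/c_1\rfloor+1$. Since $L^2/t\le L\le t$, each term on the right is at most $Ce^{-cL^2/t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
For the upper bound, take $t=\log n$ in Theorem \ref{thm:free}.

For the lower bound, let $x_j$ be the first coordinate of $W_j$. Consider the event that $x_j>x_0$ for all $0<j\le n$, and the event that $x_j<x_n$ for all $0\le j<n$. By Sparre Andersen's theorem, each has probability $\binom{2n}{n}4^{-n}\ge c/\sqrt n$. Both are increasing in the increments, so by Harris's inequality they occur together with probability at least $c/n$. When they do, both endpoints lie in the unbounded region of the diagram, and $k_n$ is knot-type.
\end{proof}

\begin{rem}
Given $W_n$, the component of the free chain perpendicular to the plane of the rails is a Gaussian bridge. Its $j$th step changes sign with probability at most $C(1+\min\{j,n-j\})^{-1/2}$. The straight shortcut therefore gives $\E\,h(k_n)\le C\sqrt n$. We do not know whether $(\log n)^2$ is the true order of the height.
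\end{rem}

\subsection{The Index Polynomial}

Each crossing of a diagram cuts off a loop, and the \emph{index} of the crossing is the intersection number of that loop with a shortcut. Every nonzero exponent appearing in $F_k$ is the index of some crossing (\cite{KIL18}; see also \cite{Lin20}).

\begin{proof}[Proof of Proposition \ref{prop:index}]
For $j\ge1$, let $\theta_j\in(-\pi,\pi)$ be the angle swept about the axis by the edge from $W_j$ to $W_{j+1}$. Reflection in the vertical plane through the origin and $W_j$ shows that $\theta_j$ is symmetric given the past. So the partial sums $\Theta_j$ of these angles form a martingale. Moreover,
$$\E\,\theta_j^2\le C\,\E\min\{1,\rho_j^{-2}\}\le\frac{C\log(j+1)}{j}.$$
Doob's inequality gives $\E\max_{j<n}\Theta_j^2\le C(\log n)^2$.

The loop at any crossing winds at most $1+\max_{j<n}|\Theta_j|$ times about the first rail. By time reversal, the same estimates apply to the second rail. The index is the difference of the two winding numbers, up to sign, so the largest absolute value of an index has expectation at most $C\log n$.
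\end{proof}

\end{document}
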